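\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[left=2.5cm, right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[A short proof of global regularity below the critical order]{A short proof of global regularity for the hyperdissipative Navier-Stokes equation below the critical order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colombo and Haffter proved that the Navier-Stokes equations with dissipation $(-\Delta)^\alpha$ have a unique global smooth solution when $\norm{u_0}_{H^\delta}\leq M$ and $\frac54-\epsilon(M,\delta)<\alpha\leq\frac54$. We show that this follows from the classical argument for small data. The nonlinearity conserves the $L^2$ norm, and for this reason its contribution to the $\dot H^s$ energy balance carries a factor $s$. The critical index $s=\frac52-2\alpha$ vanishes at $\alpha=\frac54$, so the smallness threshold diverges there. The proof also improves $\epsilon$ from a quantity doubly exponentially small in $M^2$ to $\min\{\frac\delta4,\frac1{2M}\}$.
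\end{abstract}

\maketitle

\textbf{Keywords:} hyperdissipative Navier-Stokes equations, large data, critical Sobolev space, commutator estimate.

\textbf{2020 Mathematics Subject Classification:} 35Q35, 76D03, 35B65.

\section{Introduction}

We study the fractional Navier-Stokes system on $\R^3\times(0,+\infty)$,
\begin{equation}\label{eq:NS}
\begin{cases}
\partial_t u+(u\cdot\nabla)u+\nabla p=-(-\Delta)^\alpha u\\
\Div u=0\,,
\end{cases}
\end{equation}
for a velocity $u$ and a pressure $p$, with a prescribed divergence-free datum $u(\cdot,0)=u_0$. We write $\Lambda:=(-\Delta)^{1/2}$ and $\norm{f}_s:=\norm{\Lambda^sf}_{L^2}$. The energy inequality reads
\begin{equation}\label{eq:energy}
\norm{u(t)}_0^2+2\int_0^t\norm{u}_\alpha^2\dd\tau\leq\norm{u_0}_0^2\,.
\end{equation}
The symmetry $u\mapsto\lambda^{2\alpha-1}u(\lambda x,\lambda^{2\alpha}t)$ of \eqref{eq:NS} multiplies $\norm{u_0}_s$ by $\lambda^{s-\sigma}$, where
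\[
\sigma:=\tfrac52-2\alpha\,.
\]
Thus $\dot H^\sigma$ is the critical Sobolev space, and the energy is critical for $\alpha=\frac54$ and supercritical below this order.

We give a short proof of the main theorem of Colombo and Haffter \cite[Theorem 1.1]{CH}, with a larger interval of orders.

\begin{theorem}[Large data below the critical order]\label{thm:main1}
Let $\delta\in(0,1]$, $M>0$ and
\begin{equation}\label{eq:eps}
\epsilon:=\min\Big\{\frac\delta4,\frac1{2M}\Big\}\,.
\end{equation}
If $\alpha\in(\frac54-\epsilon,\frac54]$ and $u_0$ is divergence-free with $\norm{u_0}_{H^\delta}\leq M$, then \eqref{eq:NS} has exactly one Leray-Hopf solution with datum $u_0$. It is smooth in $\R^3\times(0,+\infty)$ and belongs to $C([0,+\infty),H^\delta)\cap L^2((0,+\infty),\dot H^{\delta+\alpha})$.
\end{theorem}

This is a special case of the following scale-invariant statement.

\begin{theorem}\label{thm:main2}
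Let $\alpha\in(1,\frac54]$ and let $u_0\in H^\sigma$ be divergence-free with
\begin{equation}\label{eq:small}
\sigma\,\norm{u_0}_{\sigma}\leq1\,.
\end{equation}
Then \eqref{eq:NS} has exactly one Leray-Hopf solution with datum $u_0$, and it is smooth in $\R^3\times(0,+\infty)$. If $u_0\in H^s$ for some $s\geq0$, then $u\in C([0,+\infty),H^s)\cap L^2((0,+\infty),\dot H^{s+\alpha})$.
\end{theorem}

Both theorems come from the single inequality
\begin{equation}\label{eq:key}
\ddt\norm{u}_\sigma^2+\big(2-\sigma\norm{u}_\sigma\big)\norm{u}_{\sigma+\alpha}^2\leq0\,.
\end{equation}
With an unspecified constant in place of the coefficient $\sigma$, this is the usual estimate behind global existence for small data. At $\sigma=0$ that constant can be taken to be zero, by conservation of energy, and the mean value theorem shows that it is at most $\sigma$ nearby.

Global regularity for $\alpha\geq\frac54$ is due to Lions \cite{Lions}. It was extended to logarithmically weaker dissipations by Tao \cite{Tao} and by Barbato, Morandin and Romito \cite{BMR}. Lowering the order by an amount which depends on the size of the datum was done for the SQG equation by Coti Zelati and Vicol \cite{CV}. For \eqref{eq:NS} with $H^1$ data it was done by Colombo, De Lellis and Massaccesi \cite{CDM}, through partial regularity and compactness. The proof in \cite{CH}, which is the simplest earlier one that we know, compares $u$ with the solution of order $\frac54$ on a finite time interval, by means of fractional Leibniz rules and the local theory, and covers later times by eventual regularization. None of these steps is needed here: the results we quote are the Sobolev inequality and the existence of Leray-Hopf solutions. The comparison method also yields a stability theorem around other orders, \cite[Theorem 1.2]{CH}, which we neither use nor reprove.

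Our tools are classical. The small data theory in the critical Sobolev space goes back to Fujita and Kato \cite{FK}; see \cite{Chemin,Kato} for energy and monotonicity arguments, and \cite{Wu} and \cite[Section 3]{JW} for fractional dissipation. Lemma~\ref{lem:comm} is a commutator estimate of Kato-Ponce type \cite{KP}. Proving such estimates by the mean value theorem in Fourier variables is standard, see \cite[Chapter 10]{CF} and \cite{MP,RSS}. What we add is the observation that the resulting constant vanishes with the Sobolev index, and that this alone gives Theorem~\ref{thm:main1}. We are not aware of an earlier use of this fact for \eqref{eq:NS}.

Section~\ref{sec:prelim} collects the quoted results and introduces a Fourier truncation of \eqref{eq:NS}. In Section~\ref{sec:apriori} we prove \eqref{eq:key} for the truncated system and deduce bounds on all derivatives. In Section~\ref{sec:global} we show that the truncated solutions converge to any given Leray-Hopf solution, which gives uniqueness and regularity at once.

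\section{Preliminaries}\label{sec:prelim}

From now on $\alpha\in(1,\frac54]$, so that $\sigma\in[0,\frac12)$. We denote by $\langle\cdot,\cdot\rangle$ the scalar product of $L^2(\R^3;\R^3)$ and by $V$ the space of divergence-free fields in $H^\alpha$. The form $b(f,g,h):=\int(f\cdot\nabla)g\cdot h\dd x$ is continuous on $V\times V\times V$, where it satisfies $b(f,g,h)=-b(f,h,g)$.

\subsection{Leray-Hopf solutions}

\begin{definition}
A Leray-Hopf solution with datum $u_0$ is a distributional solution $u\in L^\infty((0,+\infty),L^2)\cap L^2_{loc}([0,+\infty),V)$ of the Cauchy problem for \eqref{eq:NS}, with $p=(-\Delta)^{-1}\Div\Div(u\otimes u)$, which satisfies \eqref{eq:energy} for almost every $t>0$.
\end{definition}

\begin{theorem}[{\cite{Leray}, \cite[Theorem 2.2]{CDM}}]\label{thm:leray}
Every divergence-free $u_0\in L^2$ is the datum of at least one Leray-Hopf solution.
\end{theorem}

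In \cite{CDM,CH} the energy inequality is also required from almost every initial time. We do not use this, so our uniqueness statement covers their class. As usual, we take the representative of $u$ which is weakly continuous in $L^2$; it satisfies \eqref{eq:energy} for all $t$. Since divergence-free test fields are dense in $V$, the equation gives $\partial_tu\in L^1_{loc}([0,+\infty),V')$ and
\begin{equation}\label{eq:weak}
\langle u(t),\varphi(t)\rangle-\langle u_0,\varphi(0)\rangle=\int_0^t\Big(\langle u,\partial_t\varphi\rangle-\langle\Lambda^\alpha u,\Lambda^\alpha\varphi\rangle-b(u,u,\varphi)\Big)\dd\tau
\end{equation}
for all $t>0$ and $\varphi\in C^1([0,+\infty),V)$.

\subsection{The truncated system}
Let $V_N$ be the space of divergence-free fields in $L^2$ whose Fourier transform vanishes outside $\{|\xi|\leq N\}$. The $L^2$-orthogonal projection $P_N$ onto $V_N$ is a Fourier multiplier and does not increase any of the norms $\norm{\cdot}_s$. We consider
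\begin{equation}\label{eq:trunc}
\partial_tu_N+P_N\big((u_N\cdot\nabla)u_N\big)=-\Lambda^{2\alpha}u_N\,,\qquad u_N(0)=P_Nu_0\,.
\end{equation}
All the $H^m$ norms are equivalent on $V_N$, so this is an ordinary differential equation in $V_N$ with a locally Lipschitz vector field. As $b(u_N,u_N,u_N)=0$, its solution satisfies \eqref{eq:energy} with equality and with datum $P_Nu_0$. It is therefore global: $u_N\in C^1([0,+\infty),V_N)$.

\subsection{The constant in the Sobolev inequality}
For $0<r<\frac32$ and $f\in H^r(\R^3)$, Lieb's sharp Sobolev inequality \cite{Lieb} (see also \cite{CT}) states that
\[
\norm{f}_{L^{6/(3-2r)}}\leq S_r\norm{f}_r\,,\qquad S_r^2=(2\pi^2)^{-2r/3}\,\frac{\Gamma(\frac32-r)}{\Gamma(\frac32+r)}\,.
\]
By the triangle inequality in $L^{3/(3-2r)}$, applied to $|f|^2=\sum_j|f_j|^2$, the same constant works for vector-valued $f$. We have $\Gamma(\frac32-\alpha)\leq4$, $\Gamma(\alpha)\leq1\leq\Gamma(\frac32+\alpha)$ and $\Gamma>0.88$ on $(0,+\infty)$, whence
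\[
S_{3/2-\alpha}^2S_\alpha^2=\frac1{2\pi^2}\,\frac{\Gamma(\alpha)\,\Gamma(\frac32-\alpha)}{\Gamma(3-\alpha)\,\Gamma(\frac32+\alpha)}\leq\frac{2}{0.88\,\pi^2}<\frac14\,.
\]
H\"older's inequality with exponents $2$, $\frac3\alpha$, $\frac6{3-2\alpha}$ now gives
\begin{equation}\label{eq:tri}
\int|f||g||h|\dd x\leq\tfrac12\norm{f}_0\norm{g}_{\frac32-\alpha}\norm{h}_\alpha\,.
\end{equation}
In particular, since $\frac52-\alpha=\sigma+\alpha$,
\begin{equation}\label{eq:b}
2|b(f,g,h)|\leq\norm{f}_0\norm{g}_{\sigma+\alpha}\norm{h}_\alpha\,.
\end{equation}
The value of $S_r$ serves only to fix the numbers in \eqref{eq:eps} and \eqref{eq:small}. Any bound on $S_r$ for $r\in[\frac14,\frac54]$ gives the same results with other absolute constants.

\section{A priori estimates for the truncated system}\label{sec:apriori}

Set $c_s:=s$ for $0\leq s\leq1$ and $c_s:=2^{s+1}s$ for $s>1$, and define
\[
F_s(v):=e^{c_s^2\norm{v}_\sigma^2}\,\norm{v}_s^2\,.
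\]

\begin{prop}\label{prop:apriori}
Let $u_0\in H^\sigma$ be divergence-free and satisfy \eqref{eq:small}. Then for all $s\geq0$, $k\in\mathbb{N}$ and $0\leq t_0<t$
\begin{align}
\norm{u_N(t)}_\sigma^2+\int_0^t\norm{u_N}_{\sigma+\alpha}^2\dd\tau&\leq\norm{u_0}_\sigma^2\,,\label{eq:crit}\\
F_s(u_N(t))+\int_{t_0}^t\norm{u_N}_{s+\alpha}^2\dd\tau&\leq F_s(u_N(t_0))\,,\label{eq:high}\\
\norm{u_N(t)}_{k\alpha}^2&\leq C_k\,t^{-k}\norm{u_0}_0^2\,,\label{eq:smoothing}
\end{align}
where $C_k$ depends only on $k$, $\alpha$ and $\norm{u_0}_\sigma$.
\end{prop}

\subsection{A commutator estimate with a small constant}

\begin{lemma}\label{lem:comm}
For every $s\geq0$ and $v\in V_N$
\[
2|b(v,v,\Lambda^{2s}v)|\leq c_s\norm{v}_s\norm{v}_{\sigma+\alpha}\norm{v}_{s+\alpha}\,.
\]
\end{lemma}

\begin{proof}
We use the unitary Fourier transform and write $\zeta:=-\xi-\eta$ and $\mathrm{d}\mu:=(2\pi)^{-3/2}\dd\xi\dd\eta$, so that $\int fgh\dd x=\int\hat f(\zeta)\hat g(\eta)\hat h(\xi)\dd\mu$. Extending the dot product bilinearly to $\mathbb{C}^3$, we have the absolutely convergent integral
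\[
b(v,v,\Lambda^{2s}v)=i\int\big(\hat v(\zeta)\cdot\eta\big)\big(\hat v(\eta)\cdot\hat v(\xi)\big)|\xi|^{2s}\dd\mu\,.
\]
Since $v$ is divergence-free, $\hat v(\zeta)\cdot\xi=-\hat v(\zeta)\cdot\eta$. Exchanging $\xi$ and $\eta$ in the region $\{|\eta|>|\xi|\}$, we obtain
\begin{equation}\label{eq:sym}
|b(v,v,\Lambda^{2s}v)|\leq\int_{\{|\eta|<|\xi|\}}m\,|\hat v(\zeta)||\hat v(\eta)||\hat v(\xi)|\dd\mu\,,\qquad m:=|\eta|\big(|\xi|^{2s}-|\eta|^{2s}\big)\,.
\end{equation}
As $|\xi|-|\eta|\leq|\zeta|$, the mean value theorem gives, for some $\rho\in(|\eta|,|\xi|)$,
\[
m\leq2s\,|\zeta||\eta|\,\rho^{2s-1}\leq2s\,|\zeta||\eta|\,\rho^{s-1}|\xi|^s\,.
\]
We use $\rho\geq|\eta|$ if $s\leq1$, and $\rho\leq2\max\{|\eta|,|\zeta|\}$ if $s>1$, to find
\[
m\leq\begin{cases}
2s\,|\zeta||\eta|^s|\xi|^s&\text{if }s\leq1\,,\\
2^ss\,\big(|\zeta||\eta|^s+|\zeta|^s|\eta|\big)|\xi|^s&\text{if }s>1\,.
\end{cases}
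\]
We insert this in \eqref{eq:sym}. In the first case the new integrand is symmetric in $\xi$ and $\eta$, so its integral over $\{|\eta|<|\xi|\}$ is half of that over $\R^6$. In the second case we simply enlarge the domain to $\R^6$. Defining the real function $U$ by $\hat U:=|\hat v|$, we get in both cases
\[
|b(v,v,\Lambda^{2s}v)|\leq c_s\int\Lambda^sU\;\Lambda U\;\Lambda^sU\dd x\,.
\]
Since $\norm{U}_r=\norm{v}_r$ for every $r\geq0$, the claim follows from \eqref{eq:tri}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
We take the scalar product of \eqref{eq:trunc} with $2\Lambda^{2s}u_N\in V_N$. By Lemma~\ref{lem:comm},
\begin{equation}\label{eq:Hs}
\ddt\norm{u_N}_s^2+2\norm{u_N}_{s+\alpha}^2\leq c_s\norm{u_N}_s\norm{u_N}_{\sigma+\alpha}\norm{u_N}_{s+\alpha}\,.
\end{equation}
For $s=\sigma$ we have $c_\sigma=\sigma$, and this is \eqref{eq:key} for $u_N$. Hence $\sigma\norm{u_N}_\sigma$ is nonincreasing as long as it is smaller than $2$. By \eqref{eq:small} it is at most $1$ initially, so it is at most $1$ for all times. Consequently
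\begin{equation}\label{eq:mono}
\ddt\norm{u_N}_\sigma^2\leq-\norm{u_N}_{\sigma+\alpha}^2\,,
\end{equation}
which integrates to \eqref{eq:crit}.

For general $s$, the right-hand side of \eqref{eq:Hs} is at most $\norm{u_N}_{s+\alpha}^2+c_s^2\norm{u_N}_s^2\norm{u_N}_{\sigma+\alpha}^2$. Together with \eqref{eq:mono}, this yields
\[
\ddt F_s(u_N)=e^{c_s^2\norm{u_N}_\sigma^2}\Big(\ddt\norm{u_N}_s^2+c_s^2\norm{u_N}_s^2\ddt\norm{u_N}_\sigma^2\Big)\leq-\norm{u_N}_{s+\alpha}^2\,,
\]
which integrates to \eqref{eq:high}.

Finally, \eqref{eq:crit} gives $F_{s+\alpha}(u_N)\leq A\norm{u_N}_{s+\alpha}^2$ with $A:=\exp(c_{s+\alpha}^2\norm{u_0}_\sigma^2)$. Using \eqref{eq:high} first with index $s+\alpha$ and then with index $s$, we get
\[
\frac t2\,F_{s+\alpha}(u_N(t))\leq\int_{t/2}^tF_{s+\alpha}(u_N)\dd\tau\leq A\,F_s(u_N(t/2))\,.
\]
Since $F_0(u_N)=\norm{u_N}_0^2\leq\norm{u_0}_0^2$, \eqref{eq:smoothing} follows by induction on $k$.
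\end{proof}

\section{Uniqueness and global regularity}\label{sec:global}

The next proof is the weak-strong uniqueness computation of Leray \cite{Leray}, with $u_N$ in the role of the strong solution. No mollification is needed, because $u_N$ is an admissible test function.

\begin{prop}[Convergence of the truncations]\label{prop:conv}
Let $u_0\in H^\sigma$ be divergence-free and satisfy \eqref{eq:small}, and let $u$ be any Leray-Hopf solution with datum $u_0$. Then
\[
\lim_{N\to\infty}\,\sup_{t\geq0}\,\norm{u(t)-u_N(t)}_0=0\,.
\]
\end{prop}

\begin{proof}
Set $w:=u-u_N$ and $r_N:=u-P_Nu$. From \eqref{eq:weak} with $\varphi=u_N$ and from \eqref{eq:trunc},
\begin{equation}\label{eq:cross}
\langle u(t),u_N(t)\rangle+2\int_0^t\langle\Lambda^\alpha u,\Lambda^\alpha u_N\rangle\dd\tau=\langle u_0,P_Nu_0\rangle+\int_0^tR\dd\tau\,,
\end{equation}
where, by the antisymmetry of $b$,
\begin{align*}
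R&:=-b(u,u,u_N)-b(u_N,u_N,P_Nu)\\
&\phantom{:}=b(u,u_N,u)-b(u_N,u_N,u)+b(u_N,u_N,r_N)=b(w,u_N,w)+b(u_N,u_N,r_N)\,.
\end{align*}
We add the energy inequality for $u$ to the energy equality for $u_N$ and subtract twice \eqref{eq:cross}:
\[
\norm{w(t)}_0^2+2\int_0^t\norm{w}_\alpha^2\dd\tau\leq\norm{u_0-P_Nu_0}_0^2+2\int_0^t|R|\dd\tau\,.
\]
By \eqref{eq:b} and Young's inequality,
\[
2|R|\leq\norm{w}_\alpha^2+\norm{u_N}_{\sigma+\alpha}^2\norm{w}_0^2+\norm{u_0}_0\norm{u_N}_{\sigma+\alpha}\norm{r_N}_\alpha\,.
\]
We absorb the first term, apply Cauchy-Schwarz in time to the third, and use Gr\"onwall's lemma for the second. In view of \eqref{eq:crit}, the result is
\[
\sup_{t\geq0}\norm{w(t)}_0^2\leq e^{\norm{u_0}_\sigma^2}\bigg(\norm{u_0-P_Nu_0}_0^2+\norm{u_0}_0\norm{u_0}_\sigma\Big(\int_0^\infty\norm{r_N}_\alpha^2\dd\tau\Big)^{1/2}\bigg)\,.
\]
The fields $u_0-P_Nu_0$ and $r_N$ are the parts of $u_0$ and $u$ with frequencies $|\xi|>N$, and $\int_0^\infty\norm{u}_\alpha^2\dd\tau$ is finite by \eqref{eq:energy}. The right-hand side therefore tends to $0$ by dominated convergence.
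\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
A Leray-Hopf solution $u$ exists by Theorem~\ref{thm:leray}. By Proposition~\ref{prop:conv} it is the uniform limit in $L^2$ of the $u_N$, which are determined by $u_0$. Hence it is unique and belongs to $C([0,+\infty),L^2)$.

Each norm $\norm{\cdot}_s$ is lower semicontinuous under $L^2$ convergence, so $u$ satisfies \eqref{eq:smoothing}. By interpolation, $u\in C((0,+\infty),H^m)$ for every $m$. Since $H^m$ is an algebra for $m\geq2$, the same is true of $p$ and, by \eqref{eq:NS}, of $\partial_tu$. Differentiating the equation repeatedly in time, we see that $u$ and $p$ are smooth in $\R^3\times(0,+\infty)$.

Suppose now that $u_0\in H^s$. Letting $N\to\infty$ in \eqref{eq:high} with $t_0=0$, we get by lower semicontinuity and Fatou's lemma
\[
F_s(u(t))+\int_0^t\norm{u}_{s+\alpha}^2\dd\tau\leq F_s(u_0)\qquad\text{for all }t>0\,.
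\]
Thus $u\in L^2((0,+\infty),\dot H^{s+\alpha})$, and $u(t)\rightharpoonup u_0$ in $H^s$ as $t\downarrow0$. Since $\liminf_{t\downarrow0}\norm{u(t)}_\sigma\geq\norm{u_0}_\sigma$, the same inequality gives $\limsup_{t\downarrow0}\norm{u(t)}_s\leq\norm{u_0}_s$. The convergence is therefore strong, and $u\in C([0,+\infty),H^s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
As $\epsilon\leq\frac14$, we have $\alpha\in(1,\frac54]$. Moreover $\sigma=2(\frac54-\alpha)<2\epsilon\leq\min\{\delta,\frac1M\}$. Hence $\sigma\norm{u_0}_\sigma\leq\sigma\norm{u_0}_{H^\delta}\leq\sigma M\leq1$, and Theorem~\ref{thm:main2} applies with $s=\delta$.
\end{proof}

\begin{remark}
The explicit $\epsilon$ at the end of \cite[Section 6]{CH} is doubly exponentially small in $M^2$ for large $M$. For all $M$ it is at most $\min\{(\delta/4)^{1/\delta},(48e^{144M^2})^{-1/\delta}\}$, and hence at most \eqref{eq:eps}. So Theorem~\ref{thm:main1} contains the quantitative part of \cite[Theorem 1.1]{CH} as well.
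\end{remark}

\end{document}
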